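\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\sD}{\mathscr D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\cl}{\overline\Omega}
\newcommand{\ip}[1]{\langle #1\rangle}
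\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title{Cyclic polynomials on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cyclic polynomials in the Dirichlet-type spaces $\sD_s$ of every bounded symmetric domain, including the two exceptional ones. The scale may be built on the Hardy space or on a weighted Bergman space. A polynomial $P$ with no zeros in the domain is cyclic if and only if $s\le\gamma(P)$, where $\gamma(P)$ is an explicit count of dimensions for the family of boundary faces on which $P$ vanishes. For products of Euclidean balls this is a recent theorem of Sampat. In higher rank the index is not determined by the metric size of the zero set in the Shilov boundary.

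We follow Sampat's induction through a polar derivative $Q$, in which $-\nabla P/Q$ stands in for complex conjugation on the zero set. In higher rank this map can be unbounded and different faces can meet. We use it to build holomorphic cutoffs, which let us remove the zero set one stratum at a time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cyclicity}

A function in a Hilbert space of holomorphic functions is \emph{cyclic} when its polynomial multiples are dense. A zero inside the domain rules this out, and in the Hardy space of the disk a polynomial meets no other obstruction. Once the norm measures smoothness, boundary zeros matter too, and the problem is to find how much smoothness a given zero set can bear. Brown and Shields \cite{BS84} answered this on the disk. The several-variable problem, surveyed in \cite{Sam24}, was recently solved by Sampat \cite{Sam26} for the total-degree spaces on products of Euclidean balls.

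These products are the bounded symmetric domains whose irreducible factors all have rank one. We know of no earlier solution on any other bounded symmetric domain, not even on the ball of $2\times2$ matrices. This paper solves the problem on all of them.

\subsection{Bounded symmetric domains}

We use the standard realization of a bounded symmetric domain as the open unit ball $\Omega$ of a norm $\|\cdot\|$ on a space $Z\cong\bC^d$ with a Jordan triple product $\{x,y,z\}$; see \cite{Loos}. The model to keep in mind is the space of $p\times q$ matrices, $p\le q$, with the operator norm and $\{x,y,z\}=\frac12(xy^*z+zy^*x)$.

Write $\Omega=\prod_k\Omega_k$, where $\Omega_k$ is irreducible with dimension $d_k$, rank $r_k$, genus $g_k$ and generic norm $h_k$. For matrices these are $pq$, $p$, $p+q$ and $\det(I-zw^*)$. For each $k$ make one of two choices:
\begin{itemize}
\item $\nu_k=d_k/r_k$, and $\sigma_k$ is the invariant probability measure on the Shilov boundary of $\Omega_k$ (the \emph{Hardy case});
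\item $\nu_k>g_k-1$, and $\sigma_k$ is the probability measure on $\Omega_k$ with density proportional to $h_k(z,z)^{\nu_k-g_k}$ (the \emph{Bergman case}).
\end{itemize}
Put $\sigma=\prod_k\sigma_k$. For $s\in\bR$, the \emph{Dirichlet-type space} $\sD_s$ consists of the $f\in\Hol(\Omega)$ whose homogeneous expansion $f=\sum_n f_n$ satisfies
\[
\|f\|_s^2=\sum_{n\ge0}(n+1)^s\|f_n\|^2_{L^2(\sigma)}<\infty .
\]
Let $[P]_s$ be the closure in $\sD_s$ of the polynomial multiples of $P$. We call $P$ \emph{stable} if it has no zeros in $\Omega$.

A \emph{tripotent} is an element $e$ with $\{e,e,e\}=e$; for matrices, a partial isometry. It splits $Z$ into the \emph{Peirce spaces} $Z_j(e)=\{z:\{e,e,z\}=\frac j2z\}$, $j=0,1,2$, with projections $\pi^e_j$. It also determines the \emph{face} $\cF_e=e+(\cl\cap Z_0(e))$. We write $e'\le e$ when $e\in\cF_{e'}$. If $e_k$ is the component of $e$ in the $k$th factor, put
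\[
\nu(e)=\sum_k\nu_k\rank e_k .
\]
We use the usual Hermitian inner product on $Z$, in which tripotents of rank one have length one, and denote its norm by $|\cdot|$. The distance from $z\in\cl$ to $\cF_e$ will be measured by
\[
\delta(z,e)=|\pi_2^ez-e| .
\]
For stable $P$, let $\cE(P)$ be the set of tripotents at which $P$ vanishes. The minimal elements of $\cE(P)$ are the \emph{essential zeros} of $P$. They index the maximal faces in the zero set. When $\cE(P)\neq\varnothing$, set
\[
\Delta(z)=\min_{e\in\cE(P)}\delta(z,e),\qquad U_t=\{z\in\cl:\Delta(z)<t\}.
\]

\subsection{Main results and outline of proofs}

We write $A\lesssim B$ for an inequality with a constant that does not depend on the running variables, and $A\asymp B$ for two such inequalities.

\begin{definition}
A \emph{piece} is a connected semialgebraic real-analytic manifold $S$ of tripotents on which $l(S)=\dim_\bR\pi_2^e(T_eS)$ does not depend on $e\in S$. Its \emph{index} is
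\[
\gamma(S)=\nu(e)-\tfrac12\bigl(\dim S+l(S)\bigr),\qquad e\in S.
\]
For stable $P$, partition the essential zeros into finitely many pieces, and let $\gamma(P)$ be the least of their indices. If $\cE(P)=\varnothing$, let $\gamma(P)=\infty$.
\end{definition}

The first theorem shows in particular that the choice of partition is irrelevant.

\begin{mainthm}\label{thm:A}
Let $P$ be stable with $\cE(P)\ne\varnothing$, and put $\gamma=\gamma(P)$. Then $\gamma>0$ and
\[
\sigma(U_t)\asymp t^\gamma,\qquad 0<t\le1/2 .
\]
There is also a probability measure $\mu$ on $\cE(P)$ such that
\begin{equation}\label{eq:trace}
\int|f((1-t)e)|^2\,d\mu(e)\lesssim t^{-\gamma}\|f\|_0^2,\qquad 0<t\le1/2,\quad f\in\sD_0 .
\end{equation}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\Omega$ be any bounded symmetric domain and let $s\in\bR$. A polynomial $P$ is cyclic in $\sD_s$ if and only if it is stable and $s\le\gamma(P)$.
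\end{mainthm}

The obstruction above the index comes from \eqref{eq:trace}. For cyclicity at the index we use the strategy of \cite{Sam26}. If $P$ has degree $n$ and $\cR$ is the radial derivative, the polar derivative $Q=nP-\cR P$ is stable, has smaller degree, and has no new boundary zeros. By induction it is enough to put a power of $Q$ into $[P]_s$. The tool for this is the holomorphic map $-\nabla P/Q$, whose values on the zero set supply complex conjugates. We also take from \cite{Sam26} the dimension-plus-rank count of volumes, the weak convergence argument at the endpoint, and the dyadic estimate of the annihilating functional.

On a Euclidean ball, a theorem of Harris \cite{Har96} shows that $-\nabla P/Q$ takes values in the closed ball. It can therefore be inserted into a Hardy kernel, and the construction in \cite{Sam26} rests on this. In higher rank the map can be unbounded, and the faces of different essential zeros can intersect (Example~\ref{ex:minor}). Two constructions take the place of that kernel. Lemma~\ref{lem:cutoff} damps the gradient and uses it to turn smooth cutoffs into holomorphic ones, multiplicatively modulo $P$. Lemma~\ref{lem:packets} builds functions concentrated in $U_t$ which approximate a power of $Q$ on one family of faces. Together they remove the zero set stratum by stratum.

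In two cases the index involves ordinary dimensions only. Both corollaries concern the Hardy case, and the empty set has dimension $-\infty$.

\begin{corollary}\label{cor:lie}
Let $P$ be stable on the Lie ball in $\bC^d$, $d\ge3$, and let $m_j$ be the real dimension of the set of its essential zeros of rank $j$. Then $P$ is cyclic in $\sD_s$ if and only if $m_1\le d-2s$ and $m_2\le d-s$.
\end{corollary}

\begin{corollary}\label{cor:tube}
Let $\Omega$ be of tube type. Suppose that the zeros of $P$ in $\cl$ lie in the Shilov boundary and form a set of real dimension $m$. Then $P$ is cyclic in $\sD_s$ if and only if $m\le d-s$.
\end{corollary}

For products of balls in the Hardy case, Theorem~\ref{thm:B} is the main result of \cite{Sam26}. That result followed the solutions on the ball in $\bC^2$ \cite{KV23} and on the bidisk \cite{NZ25}, the necessary condition of \cite{VZ24}, and the comparison theorem of \cite{APRSS}. Product weights on polydisks are studied in \cite{BKKLSS,KKRS,Ber18}, and other norms on balls and polydisks in \cite{AN26}. In higher rank the spaces with kernel $h^{-\nu}$ and $\nu$ below the Hardy value do not belong to our scale, and we do not treat them.

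Some ingredients have older sources. \L ojasiewicz's inequality was used for cyclicity in \cite{BKKLSS}. Integrating peak functions along a boundary manifold goes back to Nagel \cite{Nag76} and Rudin \cite{Rud78}, and our use of Gaussian integrals resembles that of Baouendi and Treves \cite{BT81}.

\section{Properties of the domains and of the spaces}\label{sec:prelim}

\begin{enumerate}[wide,itemsep=2mm]
\item \textbf{Tripotents and faces.} The facts in this item are standard; see \cite{Loos}. Every $x\ne0$ is a sum $\sum\lambda_ic_i$ with $\lambda_i>0$ and pairwise orthogonal tripotents $c_i$ of rank one. Then $\|x\|=\max\lambda_i$, the dual norm is $\|x\|_*=\sum\lambda_i$, and $\sum c_i$ is the \emph{support} of $x$. We have $\ip{\{x,y,u\},v}=\ip{u,\{y,x,v\}}$, and the operator $u\mapsto\{z,z,u\}$ has norm $\|z\|^2$.

The Peirce spaces of $e$ are orthogonal, the projections $\pi_j^e$ contract $\|\cdot\|$, and
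\[
\{Z_i,Z_j,Z_k\}\subseteq Z_{i-j+k},\qquad \{Z_2,Z_0,Z\}=\{Z_0,Z_2,Z\}=0 .
\]
For $x\in Z_2(e)$ and $y\in Z_0(e)$ we have $\|x+y\|=\max(\|x\|,\|y\|)$. The map $z\mapsto\{e,z,e\}$ vanishes on $Z_1(e)\oplus Z_0(e)$ and is an antiunitary involution of $Z_2(e)$. Let $H_e$ be its fixed space. The elements of $H_e$ are the sums $\sum\lambda_ic_i$ with $\lambda_i\in\bR$ and $\sum c_i=e$. Those with all $\lambda_i>0$ form an open cone $C_e\subset H_e$, the set of elements with support $e$.

The tripotents form a compact real algebraic manifold with tangent space $iH_e\oplus Z_1(e)$ at $e$, and the rank in each factor is constant on its components. If $e'\le e$, then $\cF_e\subseteq\cF_{e'}$, $H_{e'}\subseteq H_e$ and $\delta(z,e')\le\delta(z,e)$. Each boundary point lies in one \emph{open face} $\cF_e^\circ=e+(\Omega\cap Z_0(e))$, and $\cF_e^\circ$ meets $\cF_{e'}$ only if $e'\le e$.

\item \textbf{Distance to a face.} Put $\rho(z,e)=\re\ip{e-z,e}$. Let $z\in\cl$, and let $e,e'$ be tripotents. We claim that
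\begin{gather}
|z-(e+\pi_0^ez)|^2\lesssim\rho(z,e)\lesssim\delta(z,e),\label{eq:G1}\\
(\min\lambda_i)\rho(z,e)\le\re\ip{e-z,\xi}\le(\max\lambda_i)\rho(z,e),\quad \xi=\textstyle\sum\lambda_ic_i\in H_e,\label{eq:G2}\\
\bigl|\delta(z,e')-|\pi_2^e(z-e')|\bigr|\lesssim|e'-e|^2+\rho(z,e).\label{eq:G3}
\end{gather}
Write $z_j=\pi_j^ez$. Then $|z_2|^2+\frac12|z_1|^2=\ip{\{z,z,e\},e}\le|e|^2$. Hence $|z_2-e|^2+\frac12|z_1|^2\le2\rho(z,e)$, which gives \eqref{eq:G1}. For \eqref{eq:G2}, note that the numbers $\re\ip{e-z,c_i}=1-\re\ip{z,c_i}$ are nonnegative and add up to $\rho(z,e)$. For \eqref{eq:G3}, put $v=e'-e$ and $y=z-e-z_0$. The Peirce rules give
\[
\{e',z-e',e'\}=\{e',y-v,e'\}+\{v,z_0,v\}=\{e,y-v,e\}+O(|v|^2+|y|^2).
\]
Take norms and use \eqref{eq:G1}.

Suppose $e,e'$ have equal rank. Then $|e'-e|^2=2\rho(e',e)\lesssim\delta(e',e)$, and \eqref{eq:G3} yields
\begin{equation}\label{eq:triangle}
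\begin{aligned}
\delta(z,e')&\lesssim\delta(z,e)+\delta(e',e),\\
\delta(e',e)&\lesssim\delta(z,e)+\delta(z,e')+|e-e'|^2 .
\end{aligned}
\end{equation}
In particular $\delta$ is symmetric and satisfies the triangle inequality, up to constants, on each component. If also $x\in C_e$ and $x'\in C_{e'}$ have all their spectral values at least $\lambda$, then two applications of \eqref{eq:G2} give $\re\ip{e-e',x-x'}\ge\lambda|e-e'|^2$. Thus
\begin{equation}\label{eq:support}
\lambda|e-e'|\le|x-x'| .
\end{equation}

\item \textbf{Reproducing kernels.} The kernel of $\sD_0$ is $\cK(z,w)=\prod_kh_k(z,w)^{-\nu_k}$; see \cite{FK90}. In an irreducible factor, $h(z,e)$ is the Jordan determinant of $e-\pi_2^ez$ in $Z_2(e)$, which is a homogeneous polynomial of degree $\rank e$. With $e_t=(1-t)e$ and $0<t\le1/2$, it follows that $\cK(e_t,e_t)\asymp t^{-\nu(e)}$, and that $|\cK(z,e_t)|\gtrsim t^{-\nu(e)}$ when $\delta(z,e)<t$. Since $\int|\cK(z,e_t)|^2d\sigma(z)=\cK(e_t,e_t)$, we obtain
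\begin{equation}\label{eq:cap}
|f(e_t)|^2\lesssim t^{-\nu(e)}\|f\|_0^2,\qquad \sigma\{z:\delta(z,e)<t\}\lesssim t^{\nu(e)} .
\end{equation}

\item \textbf{Multipliers and products.} A linear form is bounded on $\cl$ and raises degrees by one, so polynomials multiply every $\sD_s$. Polynomials are dense and evaluations in $\Omega$ are bounded. Hence $P$ is cyclic exactly when $1\in[P]_s$, and a cyclic polynomial is stable. Products of cyclic polynomials are cyclic, and cyclicity in $\sD_s$ implies cyclicity in $\sD_{s'}$ for $s'<s$.

\item \textbf{Radial derivatives.} Let $M\ge1$ be an integer and $0<\gamma<M$. We have
\[
\|f\|_{2M}=\|(I+\cR)^Mf\|_0,\qquad \|f\|_0^2=\lim_{r\uparrow1}\int|f(rz)|^2d\sigma(z).
\]
Put $|f|_M(z)=\max_{0\le k\le M}|\cR^kf(z)|$, and let $\cB$ be the algebra of $f\in\Hol(\Omega)$ with $|f|_M$ bounded. By the Leibniz rule, its elements multiply $\sD_{2M}$. Approximating $g\in\cB$ by polynomials in $\sD_{2M}$ shows that $[P]_\gamma\cap\cB$ is an ideal of $\cB$.

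If $\|f_t\|_0\lesssim t^{\gamma/2}$ and $\|f_t\|_{2M}\lesssim t^{\gamma/2-M}$, then H\"older's inequality gives $\|f_t\|_\gamma\lesssim1$. Since $f_t\to0$ pointwise as $t\downarrow0$, it follows that $f_t\to0$ weakly in $\sD_\gamma$.

\item \textbf{Semialgebraic sets.} We use three standard theorems. First, a semialgebraic set has a finite stratification by connected semialgebraic analytic manifolds, compatible with any finite family of semialgebraic subsets \cite[Chapter~9]{BCR98}. Applying this repeatedly partitions any semialgebraic set of tripotents into finitely many pieces. Second, if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^\ell\lesssim|f|$ for some integer $\ell$. This is \L ojasiewicz's inequality \cite[Corollary~2.6.7]{BCR98}. Third, a compact semialgebraic set is the image of a compact analytic manifold of the same dimension under an analytic map \cite[Theorem~0.1]{BM88}.
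\end{enumerate}

\section{Theorem A: The critical index}

Let $P$ be stable of degree $n\ge1$, and let $Q=nP-\cR P$. Where $Q(z)\neq0$, define $a(z)\in Z$ by
\[
dP_z(y)=-Q(z)\ip{y,a(z)},\qquad y\in Z .
\]
The map $a$ is antiholomorphic, and its conjugate is $-\nabla P/Q$. Let $\cE^\circ$ be the set of essential zeros of $P$ at which $Q\ne0$.

\begin{lemma}\label{lem:polar}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ is stable, $\deg Q<n$, and $n|P|\le2|Q|$ on $\cl$.
\item The zero set of $P$ in $\cl$ is the union of the faces of its essential zeros. Every zero at which $Q\neq0$ lies in $\cF_e$ for some $e\in\cE^\circ$.
\item If $e\in\cE^\circ$, then $Q$ has no zeros in $\cF_e^\circ$, $a(e)\in C_e$, $\|a(e)\|_*=1$, and
\begin{equation}\label{eq:gradient}
dP_z=-Q(z)\ip{\,\cdot\,,a(e)},\qquad z\in\cF_e .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of degree $n$ cancel in $Q$. For $z\in\Omega$, write $P(\lambda z)=P(0)\prod_{j=1}^n(1-w_j\lambda)$ with $|w_j|<1$. Then $Q(z)/P(z)=\sum_j(1-w_j)^{-1}$ has real part at least $n/2$. This proves (a).

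For a tripotent $e$, the functions $y\mapsto P((1-\varepsilon)e+y)$ have no zeros in $\Omega\cap Z_0(e)$. By Hurwitz's theorem, $P$ either vanishes on $\cF_e$ or has no zeros in $\cF_e^\circ$. The same holds for $Q$. This gives (b) and the first claim of (c).

Let $z\in\cl$ with $P(z)=0\ne Q(z)$. From $\cR P(z)=-Q(z)$ we get $\ip{z,a(z)}=1$. The functions $y\mapsto\varepsilon^{-1}P(z+\varepsilon(y-z))$ have no zeros in $\Omega$, and they tend to $Q(z)(1-\ip{y,a(z)})$. By Hurwitz's theorem again, $\|a(z)\|_*\le1$, so equality holds. Now \eqref{eq:G1} and \eqref{eq:G2} show that $z$ lies in the face of the support of $a(z)$.

Fix $e\in\cE^\circ$. For $z\in\cF^\circ_e$ the support of $a(z)$ is therefore at most $e$, and so $a(z)\in H_e$. An antiholomorphic map with values in the totally real space $H_e$ is constant. This proves \eqref{eq:gradient}.

Let $e'\le e$ be the support of $a(e)$, and put $f(\lambda,\zeta)=P(\lambda e'+\zeta(e-e'))$. This polynomial has no zeros in the bidisk. At $(1,1)$ it satisfies $f=0$, $\partial_\lambda f=-Q(e)\ne0$ and $\partial_\zeta f=0$. Near that point its zero set is thus a graph $\lambda=\lambda(\zeta)$ with $\lambda'(1)=0$. Suppose $\lambda-1=c(\zeta-1)^k+\cdots$ with $c\neq0$. Since $k\ge2$, some ray from $1$ into the disk has $\re(c(\zeta-1)^k)<0$. This produces a zero of $f$ in the bidisk, which is impossible. So $\lambda\equiv1$, and $P(e')=f(1,0)=0$. As $e$ is essential, $e'=e$.
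\end{proof}

Faces can intersect only where $Q$ vanishes. The next lemma makes this quantitative.

\begin{lemma}\label{lem:separation}
Let $Y$ be a compact subset of $\cE^\circ$ on which the rank is constant. Then
\[
|Q(z)|^2|e-e'|^2\lesssim\rho(z,e)+\rho(z,e'),\qquad z\in\cl,\quad e,e'\in Y .
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the right side. By \eqref{eq:G1}, the point $z$ is within $O(\sqrt\tau)$ of both $\cF_e$ and $\cF_{e'}$. Since $dP$ and $Q$ are Lipschitz on $\cl$, \eqref{eq:gradient} gives $|Q(z)||a(e)-a(e')|\lesssim\sqrt\tau$. The nonzero spectral values of $a$ are bounded below on $Y$, so \eqref{eq:support} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\cE(P)\ne\varnothing$, then $\sigma(U_t)\lesssim t^{\gamma(P)}$ for $0<t\le1/2$.
\end{lemma}

\begin{proof}
The minimum defining $\Delta$ is attained at an essential zero. So it is enough to estimate the union of the sets $\{\delta(\cdot,e)<t\}$ over one piece $S$. Put $m=\dim S$, $l=l(S)$ and $\kappa=(m+l)/2$.

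Let $\Phi$ be an analytic map from a compact $m$-dimensional manifold $X$ onto $\overline S$. Discard the components of $X$ on which $d\Phi$ never has rank $m$. Their images have dimension less than $m$, so $\Phi$ is still onto. An open dense subset of $X$ now maps into $S$. Hence $A_x=\pi_2^{\Phi(x)}d\Phi_x$ has rank at most $l$ at every $x$. In local coordinates,
\begin{equation}\label{eq:taylor}
\delta(\Phi(x+y),\Phi(x))=|A_xy|+O(|y|^2).
\end{equation}
This is less than $t$ when the component of $y$ in $\ker A_x$ is at most $c\sqrt t$ and the orthogonal component is at most $ct$. The preimage of each $\delta$-ball of radius $t$ centered in $\overline S$ therefore has volume $\gtrsim t^\kappa$.

It follows that a maximal $t$-separated subset $\{e_i\}$ of $\overline S$ has $O(t^{-\kappa})$ elements. By \eqref{eq:triangle}, the sets $\{\delta(\cdot,e_i)<Ct\}$ cover the union in question. By \eqref{eq:cap}, their total measure is $O(t^{\gamma(S)})$.
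\end{proof}

\begin{lemma}\label{lem:trace}
Let $S$ be a piece consisting of essential zeros. There is a probability measure $\mu$ on $S$ such that, for every sufficiently large integer $p$ and every polynomial $f$,
\[
\int|f((1-t)e)|^2d\mu(e)\lesssim t^{-\gamma(S)}\int|f|^2(1+\Delta/t)^{-p}\,d\sigma,\qquad 0<t\le1/2 .
\]
\end{lemma}

\begin{proof}
Take successive polar derivatives $P_0=P$, $P_1=Q$, $P_2,\dots$, ending in a nonzero constant. Let $P_i$ be the last one that vanishes identically on $S$, and put $R=P_{i+1}$. Choose a closed coordinate cube $Y\subset S$ on which $R\neq0$, and let $\mu$ be normalized volume on $Y$. Since $\cE(P_i)\subseteq\cE(P)$, the points of $Y$ are essential zeros of $P_i$. So Lemma~\ref{lem:separation} holds on $Y$ with $R$ in place of $Q$.

Put $\kappa=(\dim S+l(S))/2$. Use the cube as the chart $\Phi$ in \eqref{eq:taylor}, so that $A_x$ has constant rank. If $\delta(\Phi(x+y),\Phi(x))<\tau$, then $|y|\lesssim\sqrt\tau$, and hence $|A_xy|\lesssim\tau$. Thus a $\delta$-ball of radius $\tau$ centered in $Y$ has $\mu$-measure $O(\tau^\kappa)$. By Lemma~\ref{lem:separation} and \eqref{eq:triangle}, the set $\{e\in Y:\delta(z,e)<\tau\}$ has $\delta$-diameter $O(\tau|R(z)|^{-2})$. Summing over dyadic values of $\tau\ge t$ gives, for integers $p>\kappa$,
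\begin{equation}\label{eq:overlap}
|R(z)|^{2p}\int(1+\delta(z,e)/t)^{-p}\,d\mu(e)\lesssim t^\kappa,\qquad z\in\cl .
\end{equation}

For $e\in Y$, take an orthonormal basis $\{u_j\}$ of $H_e$. Let $\xi$ run over $e$ and the vectors $2e+u_j$. These lie in $C_e$ and span $H_e$. Put
\[
b(z)=\prod_\xi\bigl(1+\ip{e-z,\xi}/t\bigr)^{-1}.
\]
By \eqref{eq:G2}, each factor has modulus at most one on $\cl$. Hence $|b(z)|\lesssim(1+\delta(z,e)/t)^{-1}$, while $|b|$ and $|R|$ are bounded below at $(1-t)e$. Applying \eqref{eq:cap} to $f(Rb)^p$ gives
\[
|f((1-t)e)|^2\lesssim t^{-\nu(e)}\int|f|^2|R|^{2p}(1+\delta(z,e)/t)^{-2p}\,d\sigma(z).
\]
Integrate against $\mu$, and use $\delta(z,e)\ge\Delta(z)$ and \eqref{eq:overlap}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:A}}]
Apply Lemma~\ref{lem:trace} to a piece of index $\gamma$. This gives \eqref{eq:trace}, first for polynomials and then by density. Taking $f=1$ gives $t^\gamma\lesssim\int(1+\Delta/t)^{-p}d\sigma\le1$. So $\gamma\ge0$, and Lemma~\ref{lem:upper} holds for all $t>0$. For $p>\gamma$ and $\Lambda\ge1$, a dyadic sum then yields
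\begin{equation}\label{eq:tail}
\int(1+\Delta/t)^{-p}d\sigma\lesssim t^\gamma,\qquad
\int_{\Delta\ge\Lambda t}(1+\Delta/t)^{-p}d\sigma\lesssim\Lambda^{\gamma-p}t^\gamma .
\end{equation}
Fixing a large $\Lambda$, we obtain $\sigma(U_{\Lambda t})\gtrsim t^\gamma$, which is the lower bound. Finally, $\sigma$ is invariant under rotations and $P$ has finitely many zeros on each circle $\{e^{i\theta}z\}$. Thus $\sigma(U_t)\to0$, and so $\gamma>0$.
\end{proof}

\section{Theorem B: Characterization of cyclicity}

Until the proof of Theorem~\ref{thm:B}, fix a stable $P$ with $\cE(P)\ne\varnothing$. Scale it so that $P(0)>0$ and $|P|,|Q|\le1$ on $\cl$. Put $\gamma=\gamma(P)$, fix an integer $M>\gamma$, and let $\cB$ be as in Section~\ref{sec:prelim}. Constants may depend on the compact sets and cutoffs chosen below, but \emph{exponents never do}.

\begin{lemma}\label{lem:packets}
There is an integer $n_1$ with the following property. For every piece $S\subseteq\cE^\circ$ and compact $Y\subseteq S$, there are $W_t\in\Hol(\Omega)\cap C(\cl)$, $0<t\le1/2$, such that
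\begin{align}
|\cR^kW_t|&\lesssim t^{-k}(1+\Delta/t)^{-M} &&\text{on }\Omega,\quad 0\le k\le M,\label{eq:W1}\\
|dW_t|&\lesssim t^{-1-d} &&\text{on }\Omega,\label{eq:W2}\\
|W_t-Q^{n_1}|&\lesssim t^{1/2} &&\text{on }\cF_e,\quad e\in Y.\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
Put $m=\dim S\le2d$. Choose finitely many smooth functions $\chi_0$ on $S$ with sum one on $Y$, each supported in a small chart, and fix one of them. Write the chart as $x\mapsto e(x)$, defined for $|x|<2$ in $\bR^m$, with $\chi_0$ supported in $|x|\le1/2$. If $m=0$, integration in $x$ means evaluation at the single point.

\medskip\noindent\textbf{Step 1. The phase.}
The spaces
\[
N_x=\{\xi\in H_{e(x)}:\ip{v,\xi}=0\text{ for all }v\in T_{e(x)}S\}
\]
have constant dimension, since $S$ is a piece. They contain $a(e(x))$, since $P$ vanishes on $S$. Choose a smooth basis $\xi_1(x),\dots,\xi_c(x)$ with $\xi_1(x)=a(e(x))$, and put
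\[
\xi(x,\theta)=\sum_j\theta_j\xi_j(x),\qquad \varphi(z,x,\theta)=\ip{e(x)-z,\xi(x,\theta)} .
\]
Let $\vartheta\in C_c^\infty(\bR^c)$ have integral one and support close to $(1,0,\dots,0)$. For $|x|\le1$ and $\theta\in\supp\vartheta$, Lemma~\ref{lem:polar}(c) and \eqref{eq:G2} give
\begin{equation}\label{eq:rephi}
\re\varphi(z,x,\theta)\gtrsim\rho(z,e(x)),\qquad z\in\cl .
\end{equation}

Suppose $z\in\cF_{e(x_0)}$ with $|x_0|\le1$. Then $\varphi$ vanishes at $x=x_0$, and its differential in $x$ there is $\ip{de,\xi}+\ip{e-z,d\xi}$. The first term is zero by the definition of $N_x$. Differentiating $\xi=\{e,\xi,e\}$ shows that $d\xi\in Z_2(e)\oplus Z_1(e)$, so the second term is zero too. By \eqref{eq:rephi} and Lemma~\ref{lem:separation},
\begin{equation}\label{eq:quadratic}
\re\varphi(z,x,\theta)\gtrsim|Q(z)|^2|x-x_0|^2,\qquad |x|\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2. The integral.}
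For any $z\in\cl$, put $z_x=e(x)+\pi_0^{e(x)}z\in\cF_{e(x)}$. Let $\cH(z,x,\theta)$ be the Hessian of $x'\mapsto\varphi(z_x,x',\theta)$ at $x'=x$. This complex symmetric matrix is affine in $z$ and smooth in $(x,\theta)$. By \eqref{eq:quadratic},
\[
\re\cH\gtrsim|Q(z_x)|^2I,\qquad |\det\cH|\ge\det\re\cH\gtrsim|Q(z_x)|^{2m}.
\]
For $z\in\Omega$ we have $Q(z_x)\ne0$, so the usual branch of $(\det\cH)^{1/2}$ is holomorphic in $z$. If $n_0$ is large in terms of $d$ and $M$, then
\[
\alpha(z,x,\theta)=\chi_0(e(x))\,\vartheta(\theta)\,Q(z_x)^{n_0}(\det\cH)^{1/2}
\]
has bounded derivatives in all variables through order $2M$. It thus extends to $z\in\cl$. Define
\[
I_t(z)=(2\pi t)^{-m/2}\iint\alpha(z,x,\theta)\,e^{-\varphi(z,x,\theta)/t}\,d\theta\,dx .
\]
Clearly $|I_t|+|dI_t|\lesssim t^{-1-d}$.

\medskip\noindent\textbf{Step 3. Values on the faces.}
Let $z\in\cF_{e(x_0)}$ with $|x_0|\le1$ and $Q(z)\ne0$, and put $y=x-x_0$. Replace $\alpha$ by its value at $x_0$, and replace $\varphi$ by its quadratic part $\frac12\cH y\cdot y$. Then extend the integral in $y$ to $\bR^m$. Both phases obey \eqref{eq:quadratic}, so the total error is at most a constant times
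\[
t^{-m/2}\int_{\bR^m}\bigl(|y|+|y|^3/t\bigr)e^{-c|Q(z)|^2|y|^2/t}dy\lesssim t^{1/2}|Q(z)|^{-m-3}.
\]
The Gaussian integral cancels the determinant. Thus, for $e=e(x_0)$,
\begin{equation}\label{eq:laplace}
|I_t(z)-\chi_0(e)Q(z)^{n_0}|\lesssim t^{1/2}|Q(z)|^{-m-3},\qquad z\in\cF_e,\quad Q(z)\neq0 .
\end{equation}
Every other $e\in Y$ is at a fixed positive distance from $\supp\chi_0$. For such $e$, Lemma~\ref{lem:separation} gives $|I_t|\lesssim t^{-m/2}e^{-c|Q|^2/t}$ on $\cF_e$, and \eqref{eq:laplace} holds again.

\medskip\noindent\textbf{Step 4. Decay away from the faces.}
Fix $z\in\cl$ and $|x|\le1/2$. Write $e=e(x)$ and
\[
\tau=\rho(z,e)+\max_j|\ip{e-z,\xi_j(x)}| .
\]
We claim that $\Delta(z)\lesssim\tau$, and we may assume that $\tau$ is small. Write $\pi_2^ez-e=u'+iu$ with $u',u\in H_e$. Then $|u'|\lesssim\tau$ by \eqref{eq:G2}, and $|u|\lesssim\sqrt\tau$ by \eqref{eq:G1}. The component of $u$ in $N_x$ is $O(\tau)$. The orthogonal complement of $iN_x$ in $iH_e$ is $\pi_2^e(T_eS)$. So there is $y$ with $|y|\lesssim\sqrt\tau$ and $\pi_2^e\,de_x(y)=iu+O(\tau)$. For $e'=e(x+y)$ we get $|\pi_2^e(z-e')|\lesssim\tau$ and $|e'-e|^2\lesssim\tau$. Now \eqref{eq:G3} gives $\delta(z,e')\lesssim\tau$, as claimed.

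The phase is linear in $\theta$. Differentiate $k\le M$ times in $z$. If $\max_j|\ip{e-z,\xi_j}|>t$, integrate by parts $M$ times in a variable $\theta_j$ attaining this maximum. With \eqref{eq:rephi} and the claim, we obtain
\[
|\cR^kI_t(z)|\lesssim t^{-k}(1+\Delta(z)/t)^{-M}\;t^{-m/2}\int_{|x|\le1/2}e^{-c\rho(z,e(x))/t}dx .
\]
If $x_1$ minimizes $\rho(z,e(x))$ over $|x|\le1/2$, Lemma~\ref{lem:separation} gives $\rho(z,e(x))\gtrsim|Q(z)|^2|x-x_1|^2$. The last integral is therefore $O(t^{m/2}|Q(z)|^{-m})$.

Add the functions $I_t$ over all $\chi_0$, and multiply by $Q^{2d+3+M}$. The result is $W_t$, with $n_1=n_0+2d+3+M$.
\end{proof}

We next construct the cutoffs. Assume $\cE^\circ\ne\varnothing$, and put $A^\circ=a(\cE^\circ)$ and $A=\overline{A^\circ}$. These semialgebraic sets lie in the Euclidean unit ball of $Z$. Identify $Z$ with $\bR^{2d}$ by an orthonormal basis, and regard $A$ as a subset of the torus $\bT=\bR^{2d}/(2\pi\mathbb Z)^{2d}$.

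The conjugate $\bar a$ is holomorphic, and so is $a^\sharp(z)=\{z,a(z),z\}$. By Lemma~\ref{lem:polar} and the Peirce rules, $a^\sharp(z)=a(z)$ at every zero of $P$ in $\cl$ where $Q\neq0$. Let $\va$ be the map into $\bC^{2d}$ with coordinates
\[
\tfrac12(a_j^\sharp+\bar a_j),\qquad \tfrac1{2i}(a_j^\sharp-\bar a_j),\qquad 1\le j\le d .
\]
Then $Q\va$ is a polynomial map, and at those zeros $\va(z)$ is the \emph{real} vector $a(z)\in A^\circ$. This allows us to evaluate smooth functions at $\va$, up to multiples of $P$.

\begin{lemma}\label{lem:cutoff}
There are an integer $n_2$, holomorphic maps $\psi:\Omega\to\bC$ and $\vb:\Omega\to\bC^{2d}$, functions $\beta_\tau\in\cB$ for $\tau\ge1$, and a linear map $\chi\mapsto\widetilde\chi$ from $C^\infty(\bT)$ to $\cB$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|\psi(z)|\le1$, then $|P(z)|\le|\psi(z)|$, and some $x\in A$ satisfies
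\[
|\va(z)-x|+|\vb(z)-x|+|1-\ip{z,x}|\lesssim|\psi(z)| .
\]
\item $|\beta_\tau|_M\lesssim\tau^{n_2}e^{-\tau|\psi|/2}$ and $Q^{n_2}-\beta_\tau\in P\cB$.
\item $|\widetilde\chi|_M\lesssim\|\chi\|_{C^{n_2}}$ and $|\widetilde\chi-Q^{n_2}\chi(\re\vb)|\lesssim\|\chi\|_{C^{n_2}}|\psi|$, with constants independent of $\chi$.
\item $\widetilde\chi_1\widetilde\chi_2-Q^{n_2}\widetilde{\chi_1\chi_2}\in P\cB$ and $\widetilde1-Q^{n_2}\in P\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r(z)=\min_{x\in A}(|\va(z)-x|+|1-\ip{z,x}|)$. The function $|Q|^2r$, extended by zero where $Q=0$, is continuous and semialgebraic on $\cl$. It vanishes wherever $P$ does. So for some integer $\ell$,
\[
r\lesssim|P/Q^{2\ell}|^{1/\ell} .
\]
The factorization in the proof of Lemma~\ref{lem:polar} shows that $P$ and $Q$ have logarithms with bounded imaginary parts on $\Omega$. Choose an integer $q\ge\ell$ so large that
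\[
\psi=(P/Q^{2\ell})^{1/q}
\]
has $|\arg\psi|\le\pi/4$. Then $r\lesssim|\psi|^{q/\ell}$ and $|P|\le|\psi|^q$. Since $|P|\lesssim|Q|$, we also have $|\cR^k\log\psi|\lesssim|P|^{-k}$ for $1\le k\le M$.

Let $p=q(M+1)$ and $\beta(w)=1-(1-e^{-w})^p$. In the sector $|\arg w|\le\pi/4$ we have
\[
|\beta(w)|\lesssim e^{-|w|/2},\qquad |1-\beta(w)|\lesssim|w|^p,\qquad |(w\partial_w)^k\beta(w)|\lesssim|w|^pe^{-|w|/2}
\]
for $1\le k\le M$. Note that $|\psi|^p=|P|^{M+1}|Q|^{-2\ell(M+1)}$ and $|\cR^k(1/P)|\lesssim|P|^{-k-1}$. Writing $C$ for various fixed exponents, the chain rule gives, for $\tau\ge1$,
\begin{equation}\label{eq:beta}
|\beta(\tau\psi)|_M\lesssim\tau^C|Q|^{-C}e^{-\tau|\psi|/2},\qquad
\Bigl|\frac{1-\beta(\tau\psi)}P\Bigr|_M\lesssim\tau^C|Q|^{-C}.
\end{equation}

Set $\vb=\beta(\psi)\va$. For $|\psi|\le1$ we have $r\lesssim|\psi|$ and $\vb=\va+O(|\psi|)$, which proves (a). For $|\psi|\ge1$ we have $|\vb|\lesssim e^{-|\psi|/2}|\psi|^{q/\ell}\lesssim1$. So there is $C_0\ge1$ such that, throughout $\Omega$,
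\[
|\im\vb|\le C_0|\psi|,\qquad |\vb|_M\lesssim|Q|^{-C}.
\]
For $\theta\in\mathbb Z^{2d}$, put $\tau_\theta=2C_0(1+|\theta|)$ and $E_\theta=e^{i\theta\cdot\vb}\beta(\tau_\theta\psi)$. The decay in \eqref{eq:beta} offsets the growth $|e^{i\theta\cdot\vb}|\le e^{\tau_\theta|\psi|/2}$. Hence
\begin{equation}\label{eq:E}
|E_\theta|_M\lesssim\tau_\theta^C|Q|^{-C},\qquad |E_\theta-e^{i\theta\cdot\re\vb}|\lesssim\tau_\theta|\psi| .
\end{equation}
Let $B_1,B_2,B_3$ be the functions $\beta(\tau\psi)$ for $\tau=\tau_\theta,\tau_{\theta'},\tau_{\theta+\theta'}$. Then
\[
B_1B_2-B_3=B_1B_2(1-B_3)-B_3(1-B_1)-B_3B_1(1-B_2).
\]
Each term contains a factor $1-B_j$. Since $\tau_{\theta+\theta'}\le\tau_\theta+\tau_{\theta'}$, its remaining factors decay like $e^{-\tau_{\theta+\theta'}|\psi|/2}$. By \eqref{eq:beta},
\begin{equation}\label{eq:EE}
\Bigl|\frac{E_\theta E_{\theta'}-E_{\theta+\theta'}}P\Bigr|_M\lesssim(\tau_\theta\tau_{\theta'})^C|Q|^{-C}.
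\end{equation}
For a sufficiently large $n_2$, define
\[
\beta_\tau=Q^{n_2}\beta(\tau\psi),\qquad \widetilde\chi=Q^{n_2}\sum_\theta\widehat\chi(\theta)E_\theta ,
\]
where $\widehat\chi(\theta)$ are the Fourier coefficients of $\chi$. Then (b), (c) and (d) follow from \eqref{eq:beta}, \eqref{eq:E} and \eqref{eq:EE} respectively, together with $\widetilde1=\beta_{2C_0}$.
\end{proof}

\begin{proposition}\label{prop:main}
Some power of $Q$ belongs to $[P]_\gamma$.
\end{proposition}

\begin{proof}
If $\cE^\circ=\varnothing$, then $Q$ vanishes at every zero of $P$ in $\cl$. By \L ojasiewicz's inequality, $Q^N/P\in\cB$ for large $N$, and we are done. So assume $\cE^\circ\ne\varnothing$, and let $\cI=[P]_\gamma\cap\cB$. This is an ideal of $\cB$ containing $P$.

Call an open set $O\subseteq\bT$ \emph{null} if there is an integer $N$ such that $Q^N\widetilde\chi\in\cI$ for every $\chi\in C_c^\infty(O)$. By Lemma~\ref{lem:cutoff}(d), it is enough to show that $\bT$ is null.

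\medskip\noindent\textbf{Step 1. The strata.}
Partition $\cE^\circ$ into pieces $S$, and stratify $A$ compatibly with the sets $a(S)$. Removing strata in order of decreasing dimension gives closed sets
\[
\bT=X_0\supset X_1=A\supset X_2\supset\dots\supset X_J=\varnothing .
\]
Each $X_i\setminus X_{i+1}$ is either disjoint from $A^\circ$ or contained in a single $a(S)$. The set $\bT\setminus X_0$ is empty, hence null. Assume that $\bT\setminus X_i$ is null with exponent $N_0$. We show that $\bT\setminus X_{i+1}$ is null.

Fix $\chi\in C_c^\infty(\bT\setminus X_{i+1})$ and put $B=X_i\cap\supp\chi$. This is a compact subset of $X_i\setminus X_{i+1}$, and we may assume that it is nonempty. Define
\[
\omega(z)=|\psi(z)|+\dist(\re\vb(z),B),
\]
with distance taken in $\bT$. If $i=0$, then $\omega$ is bounded below, by Lemma~\ref{lem:cutoff}(a). If $i\ge1$ and $\omega(z)\le1$, the same lemma gives a point $x\in B$ with
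\begin{equation}\label{eq:near}
|P(z)|+|\va(z)-x|+|1-\ip{z,x}|\lesssim\omega(z).
\end{equation}

\medskip\noindent\textbf{Step 2. Removing small errors.}
Let $L\ge1$ be an integer. Suppose that $G_t\in\cB$ satisfy, for small $t>0$,
\begin{equation}\label{eq:G}
|\cR^kG_t|\lesssim t^{-k}\quad(0\le k\le M),\qquad |G_t|\lesssim t^{1/2}\quad\text{where }\omega\le2t^L .
\end{equation}
We claim that there are integers $N,N'$, depending only on $L$, $N_0$, $n_2$ and $M$, such that
\begin{equation}\label{eq:claim}
\dist_{\sD_\gamma}\bigl(Q^{N'}G_t^N\widetilde\chi,\,[P]_\gamma\bigr)\to0\qquad(t\downarrow0).
\end{equation}

Choose $\eta\in C^\infty(\bT)$ with $0\le\eta\le1$, equal to one near $B$, supported within distance $t^L$ of $B$, and with $\|\eta\|_{C^{n_2}}\lesssim t^{-Ln_2}$. Put $L'=Ln_2+L+1$, $\tau=t^{-L'-1}$ and $N'=N_0+n_2(N+1)$. The function $\chi(1-\eta^N)$ has compact support in the null set $\bT\setminus X_i$. So Lemma~\ref{lem:cutoff}(b),(d) give
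\[
Q^{N_0}\beta_\tau\widetilde\chi\,\widetilde\eta^{\,N}\equiv Q^{N'}\widetilde{\chi\eta^N}\equiv Q^{N'}\widetilde\chi\pmod{\cI}.
\]
Hence $Q^{N'}G_t^N\widetilde\chi$ is congruent modulo $\cI$ to $V_t=Q^{N_0}\beta_\tau\widetilde\chi\,(G_t\widetilde\eta)^N$.

When $V_t$ is differentiated at most $M$ times, at least $N-M$ of the factors $G_t\widetilde\eta$ are untouched. Thus
\[
|V_t|_M\lesssim t^{-C}e^{-\tau|\psi|/2}\,|G_t\widetilde\eta|^{N-M},
\]
where $C$ depends on $L$, $n_2$ and $M$ but not on $N$. Where $|\psi|>t^{L'}$, the exponential is at most $e^{-1/(2t)}$, and the right side tends to zero uniformly.

Suppose instead that $|\psi(z)|\le t^{L'}$. By Lemma~\ref{lem:cutoff}(c), $\widetilde\eta=Q^{n_2}\eta(\re\vb)+O(t)$ at $z$. If $\eta(\re\vb(z))=0$, then $|G_t\widetilde\eta|\lesssim t$. Otherwise $\omega(z)\le2t^L$, and $|G_t\widetilde\eta|\lesssim t^{1/2}$ by \eqref{eq:G}. Taking $N>M+2C$, we get $|V_t|_M\to0$ uniformly on $\Omega$. This proves \eqref{eq:claim}.

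\medskip\noindent\textbf{Step 3. Strata disjoint from $A^\circ$.}
Here we check \eqref{eq:G} for $G_t=Q$. If $i=0$, the second condition is vacuous for small $t$ with $L=1$. If $i\ge1$, consider on $\cl\times X_i$ the continuous semialgebraic functions
\[
f(z,x)=|P(z)|+|(Q\va)(z)-Q(z)x|,\qquad g(z,x)=|Q(z)|\dist(x,X_{i+1}).
\]
The distance is read as $1$ if $X_{i+1}$ is empty. If $f(z,x)=0$ and $Q(z)\ne0$, then $x\in A^\circ$, and so $x\in X_{i+1}$. Thus $g^L\lesssim f$ for some $L$ independent of $\chi$. As $B$ has positive distance from $X_{i+1}$, \eqref{eq:near} gives $|Q|^L\lesssim\omega$ where $\omega\le1$. This verifies \eqref{eq:G}, and \eqref{eq:claim} says that $Q^{N'+N}\widetilde\chi\in\cI$.

\medskip\noindent\textbf{Step 4. Strata contained in $a(S)$.}
Let $Y$ be the set of supports of the elements of $B$. It is a compact subset of $S$ by \eqref{eq:support}. Take $W_t$ from Lemma~\ref{lem:packets}, and put $G_t=Q^{n_1}-W_t$ and $L=2d+3$.

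If $\omega(z)\le2t^L$, then \eqref{eq:near} gives $e\in Y$ with $|\ip{e-z,a(e)}|\lesssim t^L$. By \eqref{eq:G2} and \eqref{eq:G1}, the point $z$ is within $O(t^{L/2})$ of $\cF_e$. Now \eqref{eq:W2} and \eqref{eq:W3} give $|G_t(z)|\lesssim t^{1/2}$. Together with \eqref{eq:W1}, this verifies \eqref{eq:G}.

Expanding the power, we have
\[
Q^{N'}G_t^N\widetilde\chi=Q^{N'+n_1N}\widetilde\chi+f_t,
\]
where each term of $f_t$ contains a factor $W_t$. So $f_t$ also satisfies \eqref{eq:W1}. By \eqref{eq:tail},
\[
\|\cR^kf_t\|_0^2\lesssim t^{\gamma-2k},\qquad 0\le k\le M .
\]
Item (5) of Section~\ref{sec:prelim} shows that $f_t\to0$ weakly in $\sD_\gamma$. Since $[P]_\gamma$ is weakly closed, \eqref{eq:claim} gives $Q^{N'+n_1N}\widetilde\chi\in\cI$.

In both cases the power of $Q$ is independent of $\chi$. Hence $\bT\setminus X_{i+1}$ is null, and the induction is complete.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:B}}]
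Stability is necessary by Section~\ref{sec:prelim}, so let $P$ be stable. If $\cE(P)=\varnothing$, then $P$ has no zeros in $\cl$, by Lemma~\ref{lem:polar}(b) when $P$ is nonconstant. The homogeneous terms of $1/P$ then decay geometrically, and $P$ is cyclic in every $\sD_s$.

For the remaining polynomials we prove cyclicity at $\gamma=\gamma(P)$ by induction on the degree. By Lemma~\ref{lem:polar}(a), $Q$ is stable of smaller degree and $\cE(Q)\subseteq\cE(P)$. The tubes of $Q$ are therefore contained in those of $P$, and Theorem~\ref{thm:A} gives $\gamma(Q)\ge\gamma$. So all powers of $Q$ are cyclic in $\sD_\gamma$. One of them lies in $[P]_\gamma$ by Proposition~\ref{prop:main}. Hence $P$ is cyclic for all $s\le\gamma$.

Now let $s>\gamma$, and take $\mu$ from Theorem~\ref{thm:A}. For a polynomial $f$ and $j\ge0$, let $f^{[j]}$ be the sum of the $f_n$ with $2^j\le n+1<2^{j+1}$. Apply \eqref{eq:trace} with $t=2^{-j-1}$ to $f^{[j]}(\cdot/(1-t))$, whose norm in $\sD_0$ is comparable to that of $f^{[j]}$. This gives $\|f^{[j]}\|_{L^2(\mu)}\lesssim2^{j\gamma/2}\|f^{[j]}\|_0$, and so
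\[
\Bigl|\int f\,d\mu\Bigr|\lesssim\sum_j2^{j(\gamma-s)/2}\|f^{[j]}\|_s\lesssim\|f\|_s .
\]
Integration against $\mu$ thus extends to a bounded functional on $\sD_s$. It annihilates $[P]_s$ but not the constant $1$, so $P$ is not cyclic.
\end{proof}

\begin{proof}[\textbf{Proof of Corollaries~\ref{cor:lie} and~\ref{cor:tube}}]
On a domain of tube type, the Shilov boundary consists of the tripotents with $Z_2(e)=Z$. A piece $S$ of such tripotents has $l(S)=\dim S$ and $\nu(e)=d$, so $\gamma(S)=d-\dim S$. This proves Corollary~\ref{cor:tube} and accounts for the zeros of rank two in Corollary~\ref{cor:lie}.

Let $S$ be a piece of essential zeros of rank one on the Lie ball. Then $\nu(e)=d/2$ and $Z_2(e)=\bC e$. Apply Lemma~\ref{lem:polar}(c) to the polynomial $P_i$ from the proof of Lemma~\ref{lem:trace}. At a point $e$ of the cube $Y$ used there, the differential of $P_i$ is a nonzero multiple of $\ip{\cdot,e}$, and it annihilates $T_eS$. Hence $l(S)=0$ and $\gamma(S)=(d-\dim S)/2$.
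\end{proof}

\section{Examples}

\begin{example}
Let $e\neq0$ be a tripotent of any bounded symmetric domain, and put $P(z)=\ip{e-z,e}$. By \eqref{eq:G1}, its zero set in $\cl$ is $\cF_e$. The only essential zero is $e$, so $P$ is cyclic if and only if $s\le\nu(e)$. In the Hardy case, on the exceptional domains of dimensions $16$ and $27$, the endpoints are $8\rank e$ and $9\rank e$.
\end{example}

\begin{example}\label{ex:minor}
Consider $p\times q$ matrices in the Hardy case, where $\nu=q$. For $j\le p$, let $z^{[j]}$ be the upper left $j\times j$ block, and put $P(z)=\det(I-z^{[j]})$. A contraction $z$ is a zero of $P$ exactly when $zv=v$ for some unit vector $v\in\bC^j$. Here $\bC^j$ is viewed inside both $\bC^p$ and $\bC^q$. The essential zeros are therefore the projections $vv^*$. They form a piece $S$ of dimension $2j-2$, and $l(S)=0$ because $v^*d(vv^*)v=0$. So $P$ is cyclic if and only if
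\[
s\le q-j+1 .
\]

The case $j=p=q=2$ displays both difficulties of higher rank. The faces of all the essential zeros pass through the identity matrix. Also $Q=2-z_{11}-z_{22}$, and at $\diag(\zeta,\bar\zeta)$ with $|\zeta|=1$ and $\zeta\neq1$ we have
\[
\Bigl|\frac{\partial P/\partial z_{11}}{Q}\Bigr|=\frac1{|1-\zeta|},
\]
which is unbounded.
\end{example}

\begin{example}
On a product of balls, the endpoint is determined by the metric size of the zero set in the Shilov boundary \cite{Sam26}. This already fails for $2\times2$ matrices. In the Hardy case, let
\[
P_1(z)=1-z_{11},\qquad P_2(z)=1-z_{11}z_{22}.
\]
Their zero sets in the Shilov boundary $U(2)$ are the circles
\[
\{\diag(1,\zeta):|\zeta|=1\},\qquad\{\diag(\zeta,\bar\zeta):|\zeta|=1\}.
\]
On $U(2)$ the distance $\delta$ is Euclidean, so the two circles are bi-Lipschitz equivalent. The first is the rim of the face of $\diag(1,0)$, and $\gamma(P_1)=2$. The polynomial $P_2$ has no other zeros in $\cl$, so Corollary~\ref{cor:tube} gives $\gamma(P_2)=3$. For $2<s\le3$, then, $P_2$ is cyclic and $P_1$ is not.
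\end{example}

\end{document}
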